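# A short proof of Stølen's completeness theorem for rely-guarantee reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stølen's logic LSP proves total correctness of shared-variable programs with nested parallelism, await statements and local variables. We give a short, self-contained proof of its relative completeness, with the rules and semantics unchanged. Each statement appends only its own number to a log. Replaying the log shows that the reachable control states over any store form a Cartesian product, and the premises of the parallel rule can be read off this product. We also prove soundness. The printed soundness statement needs a small correction, as we show by a counterexample.

## 1. Previous results and what is new

Stølen [1] extended Jones's rely-guarantee method [2] with wait-conditions and auxiliary variables. His main theorem says that the resulting system LSP is sound and that its twelve-rule subsystem $\mathrm{LSP}_B$ is relatively complete [1, Chs. 17–18].

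Completeness proofs using history variables and a merging lemma go back to Owicki [3]; see also Apt [4]. Xu, de Roever and He [5] gave a new completeness proof for a related rely-guarantee system. Semantic completeness proofs, in which assertions are arbitrary predicates, appear in [6, 7]. I know of no proof for LSP itself other than Stølen's.

When assertions can mention program counters (as in [8]) and all variables, one can simply use the reachable configurations as an invariant. That argument does not apply directly to LSP, for three reasons. Specifications cannot mention local variables. Auxiliary variables cannot be updated at tests. An update of one auxiliary variable cannot read another, so a program cannot even copy the current state into a history.

Stølen therefore keeps a history for every global, local and auxiliary variable, and updates it by rewriting each assignment. He proves three decomposition propositions about these histories. He then uses two of them in a separate induction on programs, to show that strongest effects, waits and guarantees are expressible.

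The present proof simplifies this in four ways.

1. **The program logs no values.** Statement number $\ell$ executes $h:=h^\frown[\ell]$, and only the initial state and the environment's steps are recorded by value. The restrictions on updates are met trivially.
2. **One reachable set supplies all assertions for the parallel rule.** A cut-and-paste observation and one lifting lemma replace the decomposition propositions. No strongest guarantees under a most general environment are needed.
3. **Expressibility is one short lemma**, independent of the logs.
4. **One table gives both soundness and completeness** for the sequential rules.

The resulting derivations never read a local variable in an auxiliary update. This strengthens the completeness theorem and gives an exact characterisation of Stølen's notion of validity.

Several ingredients are borrowed. The outer induction and the treatment of the sequential constructs follow Cook [9] and [1], and coding runs by sequences is standard. Logging the schedule instead of the data is the idea of replay debugging [10]. Lemma 5 is a merging lemma, proved in the same way as the rectangle property of communication protocols [11]; for the Cartesian view of thread-modular reasoning see [12]. A compactness argument for termination is already sketched in [1]. The only outside result we use is König's lemma.

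## 2. The logic and the theorem

This section restates the definitions of [1].

### Assertions

Fix a structure for a many-sorted first-order language with equality. It contains standard arithmetic and finite sequences over every sort, with length, indexing $q(j)$, empty sequence $[\,]$, singleton $[x]$ and concatenation $\frown$. All functions are total.

A *store* is a valuation of a finite set $V$ of variables. Assertions denote sets of stores or relations on stores. In a relation, $\hat x$ is the old value of $x$, and an unhooked assertion refers to the new store. We write:

- $I$ for the identity and $A\cdot B$ for "$A$, then $B$";
- $A^+$ and $A^*$ for the transitive and reflexive-transitive closures;
- $A[P]$ for the image of $P$ under $A$;
- $P\lhd A$ for the pairs in $A$ whose first component is in $P$.

### Programs

Programs are built from $\mathsf{skip}$ and $v:=r$ by sequencing, $\mathsf{if}$, $\mathsf{while}$, $\{z_1\parallel z_2\}$, $\mathsf{await}\ b\ \mathsf{do}\ y\ \mathsf{od}$, and blocks $\mathsf{begin\ loc}\ \vec v;\,y\ \mathsf{end}$. Every program and subprogram obeys three restrictions.

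- A local variable is declared once and occurs only in its block.
- An if- or while-test in a parallel component mentions only variables declared in that component.
- **(Init)** No local variable is read before it has been assigned.

The set $\mathrm{hid}(z)$ consists of the local variables of $z$ and the variables in its if- and while-tests.

A skip, an assignment, a test or a block entry takes one *internal step*. Of these, only an assignment changes a variable. Parallel composition is interleaving without fairness.

An await with a false guard has no step. If the guard is true, each terminating execution of the body in isolation is a single step. If the body can diverge or block in isolation, there is also a *failing* step, which leaves the configuration unchanged and so can be repeated forever.

### Runs

Let $V$ contain the global variables of $z$ and none of its local ones. A *control* is a residual program (what remains to be executed) together with values for the local variables. A *configuration* is a control and a store. It is *terminated* if the residual is empty, and *blocked* if it is not terminated and has no internal step.

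A *run from $P$ under $R$* starts with residual $z$, arbitrary local values and a store in $P$. It is a finite or infinite sequence of internal steps and *environment steps*. An environment step keeps the control, fixes $\mathrm{hid}(z)\cap V$, and satisfies $R$. By (Init), changing the initial local values does not affect the residuals, the stores or blocking along a run.

We say that $z$ *meets* $(P,R,W,G,E)$ if every run from $P$ under $R$ satisfies the following.

- **(T)** It has finitely many internal steps.
- **(G)** Each internal step satisfies $G$.
- **(W)** If it ends blocked, its last store is in $W$.
- **(E)** If it ends terminated, its first and last stores are related by $E$.

In [1] these conditions are imposed only on runs that end blocked or terminated, or have infinitely many internal steps. This is equivalent, because internal steps extend every finite run to one of those.

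### Validity

A *specified program* has the form
$$z\ \mathsf{sat}\ (\vartheta,\alpha)::(P,R,W,G,E).$$
Here $\vartheta$ contains the global variables of $z$, and $\alpha$ is a disjoint set of *auxiliary* variables. The finite set $V=\vartheta\cup\alpha$ contains the free variables of the assertions and no local variable of $z$. The relation $R$ is reflexive and transitive, and $G$ is reflexive.

An *augmentation* of $z$ makes the following replacements throughout $z$, including inside await bodies:
$$v:=r\ \mapsto\ \mathsf{await\ true\ do}\ \mathbf u;\,v:=r\ \mathsf{od},\qquad \mathsf{await}\ b\ \mathsf{do}\ y\ \mathsf{od}\ \mapsto\ \mathsf{await}\ b\ \mathsf{do}\ y';\,\mathbf u\ \mathsf{od}.$$
Here $y'$ is the augmented body. Each statement has its own list $\mathbf u$ of *updates* $a:=u_a$, for distinct $a\in\alpha$. An omitted update counts as $a:=a$.

The expression $u_a$ may mention $a$, variables in $\vartheta$, and variables declared by enclosing blocks. The augmentation is *strict* if no update mentions a local variable.

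A specified program is **valid** if some strict augmentation of $z$ meets $(P,R,W,G,E)$. This is the definition in [1, §7.4].

### Rules

Premises and conclusions must be well formed. We omit $(\vartheta,\alpha)$ when it is unchanged, and write $\{P\}\,z\,\{E\}$ when $R,W,G$ are also understood.

The relation $U$ is the graph of a simultaneous assignment $a:=u_a$ for all $a\in\alpha$, where $u_a$ mentions only $\vartheta\cup\{a\}$. In the assignment rule, $U$ also performs $v:=r$. The rules of $\mathrm{LSP}_B$ are these.

1. *Consequence.* Strengthen $P,R$ and weaken $W,G,E$.
2. *Pre.* Replace $E$ by $P\lhd E$.
3. *Access.* Replace the rely $R\wedge v=\hat v$ by $R$, if $v\in\mathrm{hid}(z)\cap\vartheta$.
4. *Elimination.* Remove $a$ from $\alpha$, replacing $P$ by $\exists a\,P$ and $R$ by $\forall\hat a\,\exists a\,R$. The assertions $W,G,E$ must not mention $a$.
5. *Skip.* $\{P\}\,\mathsf{skip}\,\{R\}$.
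6. *Assignment.* If $R[P]\lhd U\subseteq G\wedge E$, infer $\{P\}\,v:=r\,\{R\cdot E\cdot R\}$.
7. *Await.* From $y\ \mathsf{sat}\ (R[P]\wedge b,I,\mathsf{false},\mathsf{true},E_1)$, $R[P]\wedge\neg b\subseteq W$ and $E_1\cdot U\subseteq G\wedge E_2$, infer $\{P\}\,\mathsf{await}\ b\ \mathsf{do}\ y\ \mathsf{od}\,\{R\cdot E_2\cdot R\}$.
8. *Sequence.* From $\{P\}\,z_1\,\{P_2\wedge E_1\}$ and $\{P_2\}\,z_2\,\{E_2\}$, infer $\{P\}\,z_1;z_2\,\{E_1\cdot E_2\}$.
9. *If.* From $\{P\wedge b\}\,z_1\,\{E\}$ and $\{P\wedge\neg b\}\,z_2\,\{E\}$, infer $\{P\}\,\mathsf{if}\ b\ \mathsf{then}\ z_1\ \mathsf{else}\ z_2\ \mathsf{fi}\,\{E\}$.
10. *While.* From $\{P\wedge b\}\,y\,\{P\wedge Z\}$, where $Z$ has no infinite forward chain, infer $\{P\}\,\mathsf{while}\ b\ \mathsf{do}\ y\ \mathsf{od}\,\{(Z^+\vee R)\wedge\neg b\}$.
11. *Block.* From $y\ \mathsf{sat}\ (\vartheta\cup\vec v,\alpha)::(P,R\wedge\bigwedge_j v_j=\hat v_j,W,G,E)$, infer $\{P\}\,\mathsf{begin\ loc}\ \vec v;\,y\ \mathsf{end}\,\{E\}$ over $(\vartheta,\alpha)$.
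12. *Parallel.* Suppose $W_1\wedge W_2$, $W_1\wedge E_2$ and $W_2\wedge E_1$ are unsatisfiable. From $z_i\ \mathsf{sat}\ (P,R_i,W\vee W_i,G\wedge R_{3-i},E_i)$ for $i=1,2$, infer $\{z_1\parallel z_2\}\ \mathsf{sat}\ (P,R_1\wedge R_2,W,G,E_1\wedge E_2)$.

LSP has four further rules. *Effect* conjoins $(R\vee G)^+$ to $E$. *Global* and *Auxiliary* add a new variable $v$ to $\vartheta$ or $\alpha$ and conjoin $v=\hat v$ to $G$. *Introduction* transfers a specification from $z'$ over $(\vartheta,\emptyset)$ to $z$ over $(\vartheta\setminus\alpha,\alpha)$, if $z'$ is a strict augmentation of $z$.

As in [1], derivations may use all true assertions and all true well-foundedness statements as axioms. Call a derivation *clean* if none of its update expressions mentions a local variable of the program in its final conclusion.

### The theorem

**Theorem 1.** Let $\psi$ be the specified program $z\ \mathsf{sat}\ (\vartheta,\alpha)::(P,R,W,G,E)$.

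**(a) Completeness.** If $\psi$ is valid, it has a clean derivation in $\mathrm{LSP}_B$.

**(b) Soundness.** If $\psi$ has a derivation in LSP, some augmentation of $z$ meets $(P,R,W,G,E)$. If the derivation is clean, or $\alpha=\emptyset$, or $z$ has no blocks, then $\psi$ is valid.

In particular, $\psi$ is valid if and only if it has a clean derivation.

Part (a) contains Stølen's completeness theorem exactly as stated. His soundness theorem claims a strict augmentation for every derivation. Section 7 shows that this claim is false, so the qualification in (b) is needed.

## 3. Two routine lemmas

**Lemma 2 (definability).** For any program and assertions $P,R$, the following are definable: reachability between configurations under $R$, reachability from $P$, termination, blocking, and the non-failing internal steps.

*Proof.* If $A$ is a definable relation on tuples, so is $A^+$. Quantify over some $m\ge2$ and one sequence per coordinate, and say that positions $1,\dots,m$ form an $A$-chain with the given ends. The other relational operations above are plainly definable.

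A program has finitely many residuals, by structural induction. For example, those of a loop $w$ are $w$, the empty program, and $c;w$ for the nonempty residuals $c$ of its body. Number the residuals, so that a configuration is a tuple of fixed length.

The non-failing steps from a residual are described by a finite disjunction over the statements that can execute next. For an await, use its guard and the closure of its body's step relation, which is definable by induction on await nesting. Failing steps do not affect reachability. A nonempty residual is blocked exactly when all its next statements are awaits with false guards. Reachability is the closure of the internal and environment steps. ∎

Fix $R,W,G$. Call $z$ *safe from $P$* if all its runs from $P$ satisfy (T), (G) and (W). Let $\mathrm{io}(z)$ relate the first and last stores of its terminating runs. It is definable by Lemma 2, and
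$$z\text{ meets }(P,R,W,G,E)\iff z\text{ is safe from }P\ \text{ and }\ P\lhd\mathrm{io}(z)\subseteq E.\tag{1}$$
Write $\mathrm{io}_I$ for $\mathrm{io}$ under the rely $I$.

**Lemma 3 (sequential constructs).** Let $z$ be an augmented program whose subprograms satisfy (Init), and let $R$ fix $\mathrm{hid}(z)\cap V$. Then the following table is correct, with $U$ given by the statement's updates as in the rules.

| Form of $z$ before augmentation | $z$ is safe from $P$ if and only if | $\mathrm{io}(z)$ |
|---|---|---|
| skip | always | $R$ |
| assignment | $R[P]\lhd U\subseteq G$ | $R\cdot U\cdot R$ |
| await $b$ do $y$; put $Q=R[P]\wedge b$ | $R[P]\wedge\neg b\subseteq W$; $y$ is safe from $Q$ for $(I,\mathsf{false},\mathsf{true})$; and $(Q\lhd\mathrm{io}_I(y))\cdot U\subseteq G$ | $R\cdot(b\lhd\mathrm{io}_I(y))\cdot U\cdot R$ |
| $z_1;z_2$ | $z_1$ is safe from $P$, and $z_2$ from $\mathrm{io}(z_1)[P]$ | $\mathrm{io}(z_1)\cdot\mathrm{io}(z_2)$ |
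| if $b$ then $z_1$ else $z_2$ | $z_1$ is safe from $P\wedge b$, and $z_2$ from $P\wedge\neg b$ | $(b\lhd\mathrm{io}(z_1))\vee(\neg b\lhd\mathrm{io}(z_2))$ |
| while $b$ do $y$; put $B=b\lhd\mathrm{io}(y)$, $Q=B^*[P]$ | $y$ is safe from $Q\wedge b$, and $Q\lhd B$ has no infinite chain | $(B^+\vee R)\wedge\neg b$ |

Moreover, a block meets the conclusion of rule 11 if and only if its body meets the premise.

Without (Init), only the last row is affected: its condition still implies safety, and $\mathrm{io}(z)$ is still contained in the stated relation.

*Proof.* In the first three rows, a run without failing steps consists of environment steps and at most one internal step. Any finite stretch of environment steps amounts to one $R$-step. An await blocks exactly where $b$ is false. A failing step, which would violate (T), is reachable exactly when $y$ can diverge or block in isolation from $Q$.

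A run of $z_1;z_2$ is an unfinished run of $z_1$, or a terminating run of $z_1$ followed by a run of $z_2$. Conversely, such runs can be concatenated, because $z_1$ does not touch the local variables of $z_2$.

A test never blocks, satisfies the reflexive relation $G$, and has an outcome that the environment cannot change. Deleting the test step, or inserting it at the start, therefore converts between runs of a conditional and runs of its selected branch. The same holds for block entry, after moving $\vec v$ between the control and the store.

With its test steps deleted, a run of a loop is a succession of runs of $y$, each starting in $b$. All are terminating, except possibly the last. If $\neg b$ holds initially or after an iteration, only environment steps remain, and they can be absorbed into the last iteration if there is one. This proves that the condition implies safety, and gives the inclusion for $\mathrm{io}(z)$.

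Conversely, every such succession can be executed by the loop, since by (Init) the local values left by one iteration do not affect the next. In particular, an infinite $B$-chain gives a run violating (T). ∎

## 4. Parallel composition

Let $z=\{z_1\parallel z_2\}$. Suppose that an augmentation $z'$, whose subprograms satisfy (Init), meets $(P,R,W,G,E)$. We construct the premises of the parallel rule. Note that $\mathrm{hid}(z)\cap V=\emptyset$, by the restriction on tests.

### The logs

Number the assignments and awaits of $z$ by $1,2,\dots$, including those inside await bodies. Take a set $H$ of fresh auxiliary variables, called *logs*: a sequence of numbers $h$, and for each $x\in V$ a sequence $h_x$ over the sort of $x$.

In $z'$, add to the updates of statement $\ell$ the single update
$$h:=h^\frown[\ell].$$
Call the resulting components $\tilde z_1,\tilde z_2$. Stores are now valuations of $V\cup H$. Put
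$$\tilde P=P\wedge h=[\,]\wedge\bigwedge_{x\in V}h_x=[x],\qquad D=R\wedge h=\hat h^\frown[0]\wedge\bigwedge_{x\in V}h_x=\hat h_x{}^\frown[x].$$

Fix initial values for the local variables. A *global run* is a run of $\{\tilde z_1\parallel\tilde z_2\}$ from $\tilde P$ with these initial values and with environment steps in $D$. Erasing the logs gives a run of $z'$ from $P$ under $R$, so global runs satisfy (T), (G), (W) and (E).

Write a global configuration as $(c_1,c_2,s)$, where $c_i$ is the control of component $i$, possibly terminated. Each step has an *owner*: component 1, component 2 or the environment. Call a step a *move* if it extends $h$. All other steps are *silent*, and they change no variable.

**Lemma 4 (replay).** The last store of a finite global run determines its initial store, its final local values, and its sequence of moves, with their owners and resulting stores.

*Proof.* Each number $\ell>0$ stands for a fixed list of assignments: its updates, followed by $v:=r$ if statement $\ell$ is $v:=r$. These lists are executed without interleaving, in the order recorded in $h$, and the program executes no other assignments.

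Start with $x=h_x(1)$ for $x\in V$, the corresponding initial logs, and the fixed local values. Read the final $h$ from left to right. At $\ell>0$, execute the list for $\ell$. At the $j$th zero, perform the $D$-step that gives each $x$ the recorded value $h_x(j+1)$. This reconstructs all values.

An await records its own number after those from its body. So a move ends exactly at a zero, or at the number of a statement not nested inside an await of $z$. That entry identifies the owner. ∎

Let $C_i(s)$ be the set of controls of component $i$ that occur with store $s$ in global runs. It is **finite**, because there are finitely many residuals and $s$ determines the local values.

**Lemma 5 (product).** If $c_1\in C_1(s)$ and $c_2\in C_2(s)$, some global run reaches $(c_1,c_2,s)$.

*Proof.* Take a run ending with $c_1$ and $s$, and another ending with $c_2$ and $s$. By Lemma 4 they have the same initial store and the same moves. Follow these moves, taking component 1's steps from the first run and component 2's from the second. Perform each silent step at the store where it originally occurred. The result is a global run, since a component's steps depend only on its own control and the store. ∎

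### The assertions

For $i=1,2$ define:

- $A_i(s,s')$: some global run contains a move of component $i$ from $s$ to $s'$;
- $R_i=(D\vee A_{3-i})^*$;
- $W_i(s)$: $s\notin W$, and some control in $C_i(s)$ is blocked at $s$;
- $E_i$: for the new store $s$, some control in $C_i(s)$ is terminated, and $\hat x=h_x(1)$ for all $x\in V$.

By (Init), these do not depend on the initial local values we fixed. We may therefore quantify those values existentially, and Lemma 2 makes all four definable.

If $W_1\wedge W_2$, $W_1\wedge E_2$ or $W_2\wedge E_1$ held, Lemma 5 would give a global run ending blocked outside $W$. So all three are unsatisfiable.

If $E_1\wedge E_2$ holds, Lemma 5 gives a terminating global run ending in the new store. Its initial values are $h_x(1)=\hat x$. Hence
$$E_1\wedge E_2\subseteq E.\tag{2}$$

**Lemma 6 (lifting).** $\tilde z_i$ meets $(\tilde P,R_i,W\vee W_i,G\wedge R_{3-i},E_i)$.

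*Proof.* By symmetry let $i=1$. Take a run of $\tilde z_1$ from $\tilde P$ under $R_1$. By (Init), assume it starts with the fixed local values. Split each environment step into zero or more steps in $D$ or $A_2$. Call the result $(c_0,s_0),(c_1,s_1),\dots$, where the subscripts now count steps.

We show by induction that $c_n\in C_1(s_n)$ and that each step also occurs in a global run. Clearly $c_0\in C_1(s_0)$. Suppose $c_n\in C_1(s_n)$.

- If step $n$ is internal or in $D$, choose any $d\in C_2(s_n)$.
- If it is in $A_2$, choose $d\in C_2(s_n)$ from which component 2 makes that move.

By Lemma 5, $(c_n,d,s_n)$ is reachable. Step $n$ can be taken from there, so $c_{n+1}\in C_1(s_{n+1})$.

It follows that each internal step satisfies $G$. It is silent or in $A_1$, so it also satisfies $R_2$. A blocked configuration satisfies $W\vee W_1$ by definition. A terminating run satisfies $E_1$, because no step changes $h_x(1)$.

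It remains to prove (T). Suppose the run has infinitely many internal steps. Say that $d\in C_2(s_n)$ *precedes* $d'\in C_2(s_{n+1})$ if step $n$, followed by zero or more silent steps of component 2, leads from $(c_n,d,s_n)$ to $(c_{n+1},d',s_{n+1})$.

Every $d'\in C_2(s_{n+1})$ has a predecessor. If step $n$ is silent, take $d=d'$. Otherwise step $n$ is the last move of some global run ending in $s_{n+1}$. By Lemma 4, every global run ending in $s_{n+1}$ then makes its last move from $s_n$, with the same owner. Choose one ending with control $d'$, and let $d$ be the control of component 2 just before that move.

The sets $C_2(s_n)$ are finite and nonempty. König's lemma therefore gives $d_0,d_1,\dots$, each preceding the next. Starting from the reachable configuration $(c_0,d_0,s_0)$, we obtain a global run with infinitely many internal steps. This is a contradiction. ∎

## 5. Proof of completeness

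We prove the following by structural induction on $z$, for all specifications at once.

> Suppose an augmentation $z'$ of $z$ meets $(P,R,W,G,E)$ and its subprograms satisfy (Init). Then the specified program has an $\mathrm{LSP}_B$ derivation whose updates come from $z'$ or have the form $a:=a$ or $h:=h^\frown[\ell]$.

Strict augmentations inherit (Init) from $z$, and the logs can be chosen outside the variables of the whole program. So this statement implies Theorem 1(a).

Conjoining $v=\hat v$ to $R$, for $v\in\mathrm{hid}(z)\cap V$, changes no run, and the access rule removes these conjuncts again. We may thus assume that $R$ fixes these variables.

**Sequential constructs.** Apply the rule for the main construct of $z$, with the updates of $z'$ and the following choices. Primes denote the corresponding parts of $z'$.

- *Skip, if, block:* there is nothing to choose.
- *Assignment:* take the rule's $E$ to be $U$.
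- *Await:* take $E_1=Q\lhd\mathrm{io}_I(y')$ and $E_2=E_1\cdot U$.
- *Sequence:* take $P_2=\mathrm{io}(z_1')[P]$ and $E_i=\mathrm{io}(z_i')$.
- *While:* take the invariant $Q=B^*[P]$ and $Z=Q\lhd B$.

Here $Q$ and $B$ are as in Lemma 3, and all these assertions are definable by Lemma 2. By Lemma 3 and (1), the side conditions hold and the augmented subprograms meet the premises. The premises are therefore derivable by induction.

For if and block, the conclusion is the required one. In the other cases its precondition contains $P$ and its effect is contained in $\mathrm{io}(z')$. By (1), the consequence and pre rules finish the derivation.

**Parallel composition.** The program $\tilde z_i$ is an augmentation of $z_i$ over $(\vartheta,\alpha\cup H)$. Lemma 6 and the induction hypothesis give the two premises of the parallel rule, and Section 4 verified its side condition. Since $D^*\subseteq R_1\wedge R_2$, consequence and (2) give
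$$z\ \mathsf{sat}\ (\vartheta,\alpha\cup H)::(\tilde P,D^*,W,G,E).$$

Eliminate the logs $g_1,\dots,g_k$ one at a time. Each judgement is well formed, because the prefix $\forall\hat g\,\exists g$ preserves reflexivity and transitivity. The precondition and rely become
$$\exists g_k\cdots\exists g_1\,\tilde P\qquad\text{and}\qquad\forall\hat g_k\exists g_k\cdots\forall\hat g_1\exists g_1\,D^*.$$
The first follows from $P$. The second follows from $R$, because $D$ prescribes each new log as a function of its own old value and the new values in $V$. A final use of consequence completes the proof. ∎

## 6. Proof of soundness

By induction on the derivation, we construct an augmentation that meets the conclusion and uses only updates from the derivation. It is strict in each of the three cases listed in Theorem 1(b). For rules 5–12, assemble it from the augmentations for the premises and the updates named in the rule.

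**Rules 5–11.** Strengthen $R$ so that it fixes $\mathrm{hid}(z)\cap V$. This leaves the runs of $z$ unchanged, preserves the premises, and can only strengthen the required effect. The conclusion now follows from Lemma 3 and (1). For sequencing, the first premise gives $\mathrm{io}(z_1)[P]\subseteq P_2$. For a loop, the premise gives $B^*[P]=P$ and $P\lhd B\subseteq Z$, and we use only the direction that does not need (Init).

**Parallel.** Take a run from $P$ under $R_1\wedge R_2$. Project it onto each component, counting the other component's steps as environment steps. By induction on the length of a prefix, projection $i$ is a run under $R_i$: each step of component $i$ satisfies $G\wedge R_{3-i}$ by its premise.

Conditions (T), (G) and (E) follow. If the run ends blocked, one component is blocked and the other is blocked or terminated. The side condition then forces $W$.

**Elimination.** Delete the updates of $a$. A run of the resulting program lifts to a run of the old one, as follows. Choose the initial $a$ using $\exists a\,P$. Choose its value after each environment step using $\forall\hat a\,\exists a\,R$. At internal steps, execute the deleted updates. Nothing else reads $a$, and $W,G,E$ do not mention it, so the four conditions transfer.

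**The remaining rules.** Consequence and pre are immediate, and access does not change the runs. Effect holds because a terminating run is a nonempty sequence of steps in $R\vee G$. Global and auxiliary add a variable that the augmentation does not mention. For introduction, use the program in the premise itself: augmenting it with no auxiliary variables only wraps assignments in $\mathsf{await\ true}$, which does not change its behaviour. ∎

## 7. Why soundness needs the qualification

Over the natural numbers, consider
$$\mathsf{begin\ loc}\ v;\ v:=x;\ x:=0;\ x:=1\ \mathsf{end}$$
with the specification
$$(\{x\},\{a\})::(x>0,\ I,\ \mathsf{false},\ a=\hat a\vee\hat x=0,\ a=\hat x).$$

In the premise of the block rule, $v$ is global. That premise is valid, as one sees by attaching $a:=v$ to the last assignment. It is therefore derivable by Theorem 1(a), and the block rule derives the displayed specification.

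However, no strict augmentation meets this specification. The guarantee forbids changing $a$ in the first two assignments. The last update can read only $a$ and $x$, and by then $x=0$. So the final value of $a$ is independent of the initial value of $x$, contrary to $a=\hat x$.

The gap in [1, Ch. 17] is in the block case, where an update may still mention $v$ after $v$ has left $\vartheta$. Theorem 1(b) supplies two repairs. One can allow augmentations to read local variables, and then every LSP derivation is sound. Alternatively, one can keep the definition of validity and admit only clean derivations. By Theorem 1(a), the second repair loses no valid specified program.

## References

1. K. Stølen. *Development of Parallel Programs on Shared Data-Structures.* PhD thesis, University of Manchester, 1990. Revised version: arXiv:2404.16624.
2. C. B. Jones. Tentative steps toward a development method for interfering programs. *ACM TOPLAS* 5 (1983), 596–619.
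3. S. Owicki. *Axiomatic Proof Techniques for Parallel Programs.* PhD thesis, Cornell University, 1975.
4. K. R. Apt. Recursive assertions and parallel programs. *Acta Informatica* 15 (1981), 219–232.
5. Q. Xu, W.-P. de Roever and J. He. The rely-guarantee method for verifying shared variable concurrent programs. *Formal Aspects of Computing* 9 (1997), 149–174.
6. F. S. de Boer, U. Hannemann and W.-P. de Roever. Formal justification of the rely-guarantee paradigm for shared-variable concurrency: a semantic approach. In *FM'99*, Springer, 1999.
7. W.-P. de Roever et al. *Concurrency Verification: Introduction to Compositional and Noncompositional Methods.* Cambridge University Press, 2001.
8. L. Lamport. Control predicates are better than dummy variables for reasoning about program control. *ACM TOPLAS* 10 (1988), 267–281.
9. S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM Journal on Computing* 7 (1978), 70–90.
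10. T. J. LeBlanc and J. M. Mellor-Crummey. Debugging parallel programs with Instant Replay. *IEEE Transactions on Computers* 36 (1987), 471–482.
11. E. Kushilevitz and N. Nisan. *Communication Complexity.* Cambridge University Press, 1997.
12. A. Malkis. *Cartesian Abstraction and Verification of Multithreaded Programs.* PhD thesis, University of Freiburg, 2010.
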